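\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rad}{Rad}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Simple modules over lattice Lie algebras]{Classification of simple Harish-Chandra modules\\ over lattice Lie algebras of Witt type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
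Let $W_\pi$ be the Lie algebra of Witt type attached to an additive map $\pi:\Lambda\to\C^2$. We classify the simple graded $W_\pi$-modules with finite multiplicities, for every abelian group $\Lambda$ and every $\pi$ such that $W_\pi$ is not abelian. When $\Lambda$ is finitely generated, we also determine the simple graded modules having a non-zero finite-dimensional component of non-zero weight.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In 1992, O.~Mathieu \cite{M} proved that a simple weight module with finite multiplicities over the Witt algebra $\bW$ is a highest weight module, a lowest weight module or a module of the intermediate series. V.~Mazorchuk and K.~Zhao \cite{MZ1} later showed that one finite-dimensional weight space is enough for this conclusion. Mathieu's theorem was extended to the higher rank and generalized Virasoro algebras in \cite{S,LZ,GLZ}, to vector fields on a torus by Y.~Billig and V.~Futorny \cite{BF}, and to generalized Witt algebras in \cite{LX}.

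Another generalization of $\bW$ came out of the classification of simple Lie algebras on a lattice by K.~Iohara and O.~Mathieu \cite{IM}. Given an additive map $\pi:\Lambda\to\C^2$, the Lie algebra $W_\pi$ has a basis $(L_\lambda)_{\lambda\in\Lambda}$ with
\[ [L_\lambda,L_\mu]=\la\pi(\lambda)+\rho,\pi(\mu)+\rho\ra L_{\lambda+\mu}, \]
where $\la\cdot,\cdot\ra$ is the standard symplectic form and $\rho=(1,1)$.

Y.~Billig and K.~Iohara \cite{BI} classified the simple graded $W_\pi$-modules with uniformly bounded multiplicities, called cuspidal modules. They assume that $\Lambda=\Z^N$, that $\pi$ is injective with image spanning $\C^2$, that $2\rho\notin\pi(\Lambda)$, and that
\[ (\mathcal C)\qquad \la\alpha+2\rho,\beta\ra\neq0\quad\text{for all }\alpha\in\pi(\Lambda),\ \beta\in\pi(\Lambda)\setminus\{0\}. \]
Condition $(\mathcal C)$ fails, for example, for every lattice of rank two in $\mathbb Q^2$. We know of no later improvement of their theorem.

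In this article, we remove all these assumptions, as well as the uniform bound. Theorem \ref{A} lists the simple graded modules with finite multiplicities whenever $W_\pi$ is not abelian. The group $\Lambda$ is arbitrary, $\pi$ need not be injective, and $W_\pi$ need not be perfect. Theorem \ref{B} weakens the finiteness hypothesis further when $\Lambda$ is finitely generated: if one non-zero component of non-zero weight is finite-dimensional, the module is the simple quotient of a module induced from an explicit cuspidal one. It also gives, at non-zero weights, the analogue for $W_\pi$ of the conjecture of Mazorchuk and Zhao \cite{MZ2} on mixed modules over vector fields on a torus.

For cuspidal modules we follow the plan of \cite{BF,BI}, which passes through a cover carrying an action of the group algebra. We build the cover from $1$-forms instead of $W_\pi$ itself, and we replace the quadratic identity of \cite{BI} by an argument modelled on Dong's lemma \cite{K}. These two changes make $(\mathcal C)$ unnecessary. For the other modules, the dimension count and the convexity argument adapt ideas of \cite{S,LZ,MZ2}. The main additional step is to propagate a vanishing component through the whole enveloping algebra (Lemma \ref{hole}).

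Section 1 contains the definitions and the main results. Section 2 treats cuspidal modules. In Section 3, we show that a non-cuspidal simple module with a finite-dimensional component of non-zero weight is supported in a half-space. The main theorems are proved in Section 4.

\section{Lie algebras of Witt type}

\subsection{The Lie algebra $W_\pi$}
Put $V=\C^2$ and $W=W_\pi$. In a formula taking place in $V$ or in $S^\bullet V$, we write $\lambda$ for $\pi(\lambda)$. The bracket can be written as
\begin{equation}\label{br}
[L_\gamma,L_{\lambda-\gamma}]=\la\gamma+\rho,\lambda+2\rho\ra L_\lambda .
\end{equation}
For a subgroup $\Delta\subset\Lambda$, let $W_\Delta$ be the span of the $L_\lambda$ with $\lambda\in\Delta$.

Set $h(\lambda)=\la\rho,\lambda\ra$ and $K=\ker h\subset\Lambda$. The algebra $W$ is abelian exactly when $K=\Lambda$, and \emph{we always assume $K\neq\Lambda$}. Thus $\rho$ and $\pi(\Lambda)$ span $V$. We call $\lambda$ \textbf{regular} if $\lambda\notin K$, and \textbf{exceptional} if $\pi(\lambda)=-2\rho$. For regular $\xi$, the elements $e_k=L_{k\xi}/h(\xi)$ satisfy $[e_j,e_k]=(k-j)e_{j+k}$. They span a copy $\bW_\xi$ of $\bW$.

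A polynomial on $\Lambda$ is a polynomial in additive maps $\Lambda\to\C$. A product of non-zero polynomials is non-zero. If $\vep_1,\dots,\vep_r$ generate $\Lambda$, a non-zero polynomial of degree $\le s$ does not vanish identically on any translate of the box
\[ B_s=\Big\{\sum k_i\vep_i \;\Big|\; 0\le k_i\le s\Big\}. \]
In particular, if $\lambda$ is not exceptional, we can choose $\gamma$ in \eqref{br} so that $\gamma$ and $\lambda-\gamma$ are regular and the coefficient is non-zero. Hence $W'=[W,W]$ is spanned by the $L_\lambda$ with $\lambda$ not exceptional, and the $L_\lambda$ with $\lambda$ regular generate it.

\subsection{Graded modules}\label{gr}
All $W$-modules $M=\bigoplus_{\nu\in\Lambda}M_\nu$ are graded, and so are their submodules. Homomorphisms have degree zero. We set $\supp M=\{\nu\mid M_\nu\ne0\}$. The module $M$ is \textbf{Harish-Chandra} if all $M_\nu$ are finite-dimensional, and \textbf{cuspidal} if their dimensions are uniformly bounded.

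The simple modules below either have countable dimension or have a non-zero finite-dimensional component. Schur's lemma therefore applies, and $L_0$ acts on $M_\nu$ by a scalar
\[ \omega(\nu)=\omega(0)+h(\nu), \]
the \textbf{weight} of $M_\nu$. Under $(\mathcal C)$ the map $\omega$ is injective, and we recover the gradings used in \cite{BI}.

A simple module with $W'M=0$ is trivial. Indeed, if $L_\lambda v\neq0$ for a homogeneous $v$, then $v\in U(W)L_\lambda v$, so a non-empty sum of exceptional elements would be zero, which is impossible. A module supported in one coset of $K$ is killed by $W'$. So a non-trivial simple module has non-zero components of non-zero weight.

For $\Delta\subset K$, the algebra $W_\Delta$ is abelian. Let $\psi:\Delta\to\C$ be a function such that the submonoid $\Delta_\psi$ generated by $\{\alpha\mid\psi(\alpha)\neq0\}$ is a group. Then
\[ X_\psi=\C[\Delta_\psi],\qquad L_\alpha t^\nu=\psi(\alpha)t^{\alpha+\nu}, \]
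is a simple $W_\Delta$-module. Up to a shift of grading, every simple $W_\Delta$-module $X$ to which Schur's lemma applies has this form. Indeed, $U(W_\Delta)/\operatorname{Ann}X$ is a commutative graded field with neutral component $\C$, and it is a group algebra because $\C^*$ is divisible.

\subsection{$\cA\cV_\pi$-modules and tensor modules}
Let $\cA=\C[\Lambda]$, with basis $(t^\nu)$. An \textbf{$\cA\cV_\pi$-module} is a graded module over both $\cA$ and $W$ such that $[L_\lambda,t^\nu]=\la\lambda+\rho,\nu\ra t^{\lambda+\nu}$. Such a module equals $\cA\otimes U$, where $U$ is its component of degree $0$, and
\[ L_\lambda(t^\nu\otimes u)=t^{\lambda+\nu}\otimes\big(\la\lambda+\rho,\nu\ra+D(\lambda)\big)u,\qquad D(\lambda)=t^{-\lambda}L_\lambda . \]
This formula defines a $W$-action if and only if
\begin{equation}\label{DD}
\begin{split}
[D(\lambda),D(\mu)]={}&\la\lambda+\rho,\mu+\rho\ra D(\lambda+\mu)\\
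&-\la\lambda,\mu+\rho\ra D(\lambda)-\la\lambda+\rho,\mu\ra D(\mu).
\end{split}
\end{equation}
We denote by $\cD$ the Lie algebra with basis $(D(\lambda))$ and this bracket; see \cite[\S3.1]{BI}.

The Poisson bracket on $S^\bullet V$ makes $S^2V\cong\mathfrak{sl}_2$ act irreducibly on each $S^nV$. Regard $V$ as an abelian Lie algebra. The identity
\begin{equation}\label{pl}
\la x,y\ra z+\la y,z\ra x+\la z,x\ra y=0\qquad(x,y,z\in V)
\end{equation}
shows that
\[ a(\lambda)=\lambda+\rho\in V\qquad\text{and}\qquad c(\lambda)=\tfrac12\lambda(\lambda+\rho)\in S^2V \]
both satisfy \eqref{DD}. For $\beta\in V$ and $n\ge0$ we obtain the \textbf{tensor module} $T(\beta,n)=\cA\otimes S^nV$, with
\[ L_\lambda(t^\nu\otimes u)=t^{\lambda+\nu}\otimes\big(\la\lambda+\rho,\beta+\nu\ra u+\{c(\lambda),u\}\big). \]
These are the modules $\mathcal M^n(\Gamma)$ of \cite[\S1.4]{BI}. Shifting the grading translates $\beta$ by an element of $\pi(\Lambda)$. The adjoint module is $T(\rho,0)$.

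The module $T(\beta,0)$ has a subquotient
\[ \cS(\beta)=\operatorname{Span}\{t^\nu\mid\beta+\nu\neq-\rho\}\big/\operatorname{Span}\{t^\nu\mid\beta+\nu=0\}, \]
and $W$ acts trivially on the layers above and below it. When $\rho\in\pi(\Lambda)$, both layers can be non-zero, a situation that $(\mathcal C)$ excludes.

For $n=1$, put $y=\beta+\nu+\frac12\rho$. By \eqref{pl},
\[ L_\lambda(t^\nu\otimes u)=t^{\lambda+\nu}\otimes\big(\la\lambda+\rho,y\ra u+\la\lambda+\rho,u\ra\lambda\big), \]
and we have a de Rham complex of $W$-modules
\begin{equation}\label{dR}
\begin{gathered}
0\to T(\beta+\tfrac12\rho,0)\xrightarrow{\ \iota\ }T(\beta,1)\xrightarrow{\ \bd\ }T(\beta-\tfrac12\rho,0)\to0,\\
\iota(t^\nu)=t^\nu\otimes y,\qquad \bd(t^\nu\otimes u)=\la y,u\ra t^\nu .
\end{gathered}
\end{equation}
It is exact in all degrees where $y\ne0$. In particular, the $\cA\cV_\pi$-module $P=T(\frac32\rho,1)$ maps onto $W'$ by
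\[ \bd(t^\nu\otimes u)=\la\nu+2\rho,u\ra L_\nu. \]

\subsection{Induced modules}
Let $\Lambda_0$ be a subgroup such that $\Lambda/\Lambda_0$ is a totally ordered group. Let $X$ be a simple $W_{\Lambda_0}$-module, graded by a coset of $\Lambda_0$. Let $L_\lambda$ act on $X$ by zero for $\lambda>0$, and induce to $W$. The induced module has a unique simple quotient $L(X)$, which is trivial if and only if $X$ is. A homogeneous vector of $L(X)$ is zero if it is killed by every product of positive $L_\lambda$ that takes it into $X$.

Conversely, suppose that the support of a simple module $M$ has a greatest class modulo $\Lambda_0$. The sum $X$ of the components in this class, called the \textbf{top} of $M$, is simple, and $M\cong L(X)$. If the order is given by a surjection $\ell:\Lambda\to\Z$ with kernel $\Lambda_0$, we write $L_\ell(X)$. In that case $\Lambda_0\subset K$ forces $\Lambda_0=K$.

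\subsection{Main results}
For $\alpha\in K$, write $\pi(\alpha)=\bar\alpha\rho$ with $\bar\alpha\in\C$. A function on $K$ is \textbf{exp-polynomial} if its translates span a finite-dimensional space.

\begin{thm}\label{A}
Let $\Lambda$ be any abelian group, and let $\pi:\Lambda\to V$ be any additive map with $\pi(\Lambda)\not\subset\C\rho$. Up to a shift of grading, the non-trivial simple Harish-Chandra $W_\pi$-modules are exactly the following:
\begin{enumerate}
\item $\cS(\beta)$ with $\beta\in V$;
\item $T(\beta,n)$ with $\beta\in V$ and $n\geq2$, provided that $\pi(\Lambda)$ spans $V$;
\item $L_\ell(X)$, where $\ell:\Lambda\to\Z$ is onto, $\ker\ell\not\subset K$, and $X$ is a $W_{\ker\ell}$-module of type {\rm(1)} or {\rm(2)};
\item $L_\ell(X_\psi)$, where $\ell:\Lambda\to\Z$ is onto, $\ker\ell=K$, and the function $\varphi(\alpha)=(\bar\alpha+2)\psi(\alpha)$ is non-zero and exp-polynomial.
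\end{enumerate}
The cuspidal ones are those of types {\rm(1)} and {\rm(2)}. If $\pi(\Lambda)$ spans $V$, these are pairwise non-isomorphic as graded modules. A module of type {\rm(3)} or {\rm(4)} determines $\ell$, and hence its top.
\end{thm}

The main theorem of \cite{BI} is the cuspidal part of this statement, under the assumptions recalled in the Introduction.

\begin{thm}\label{B}
Let $\Lambda$ be finitely generated, and let $M$ be a non-trivial simple $W_\pi$-module. Suppose that $\dim M_\mu<\infty$ for one $\mu$ with $\omega(\mu)\ne0$.
\begin{enumerate}
\item Either $M$ is cuspidal, or some non-zero additive map $\ell:\Lambda\to\R$ is bounded above on $\supp M$.
\item If $M_\mu\neq0$, then $M\cong L(X)$ for a subgroup $\Lambda_0\subset\Lambda$ and a total order on $\Lambda/\Lambda_0$. Up to a shift, either $\Lambda_0\not\subset K$ and $X$ is of type {\rm(1)} or {\rm(2)} in Theorem \ref{A}, or $\Lambda_0\subset K$ and $X=X_\psi$.
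\end{enumerate}
\end{thm}

Conversely, every module $L(X)$ in Theorem \ref{B} has non-zero finite-dimensional components, namely those of its top. We have not been able to remove the condition $\omega(\mu)\neq0$ from Theorem \ref{B}. Theorem \ref{A} has no such restriction.

\section{Cuspidal modules and $\cA\cV_\pi$-modules}

In this section, $\Lambda$ is generated by finitely many regular elements $\vep_1,\dots,\vep_r$, and $M$ is a non-trivial simple cuspidal module. We show that $M$ is a quotient of a tensor module.

\subsection{Differentiators}
For an array indexed by several integers, $z_i$ denotes the operator that increases the $i$-th index by one. We use the following result \cite[Corollary 3.4]{BF}.

\begin{thm}[Billig--Futorny]\label{BFthm}
For each $d$ there is $m$ such that $(z_1-z_2)^m$ kills the array of operators $(e_ae_b)_{a,b\in\Z}$ on every weight $\bW$-module with multiplicities at most $d$.
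\end{thm}

In \cite{BF}, $m$ depends on the length of the module. On each coset of $\Z$ this length is at most $2d$.

\begin{prop}\label{diff}
There is $n$ such that, for all regular $\xi$ and all $p,p'\in P$,
\[ \sum_{i=0}^n(-1)^i\binom ni\,\bd(t^{-i\xi}p)\,\bd(t^{i\xi}p')=0\quad\text{on }M. \]
\end{prop}

\begin{proof}
Fix $\xi$. A \emph{string} is a sequence $E_k=f(k)L_{\alpha+k\xi}$, where $f$ is a polynomial of degree $\le1$. For sequences $E,E'$ in $W$, write $E\perp_nE'$ if $(z_1-z_2)^n$ kills the array $(E_aE'_b)$ on $M$. This condition is linear in each sequence and invariant under shifts of the index. Multiplying one sequence by its index raises $n$ by at most one. By Theorem \ref{BFthm}, the string $E^0_k=L_{k\xi}$ satisfies $E^0\perp_mE^0$, with $m$ independent of $\xi$.

We claim that, for strings $E,E'$ and $\gamma\in\Lambda$,
\begin{equation}\label{dong}
E\perp_nE'\quad\Longrightarrow\quad [L_\gamma,E]\perp_{n+5}E'\ \text{ and }\ E\perp_{n+5}[L_\gamma,E'].
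\end{equation}
Consider the arrays
\[ \Phi_1=[L_{\gamma+j\xi},E_a]E'_b,\qquad \Phi_2=E_a[L_{\gamma+j\xi},E'_b], \]
and let $z_0,z_1,z_2$ shift $j,a,b$. Their sum is $[L_{\gamma+j\xi},E_aE'_b]$, which is killed by $(z_1-z_2)^n$. The bracket $[L_{\gamma+j\xi},E_a]$ is a polynomial of degree $\le2$ in $(j,a)$ times an element depending only on $j+a$. So $(z_0-z_1)^3\Phi_1=0$, and likewise $(z_0-z_2)^3\Phi_2=0$. It follows that
\[ (z_0-z_2)^3(z_1-z_2)^n\Phi_1=0 . \]
As $(z_1-z_2)^5$ lies in the ideal generated by $(z_0-z_1)^3$ and $(z_0-z_2)^3$, the operator $(z_1-z_2)^{n+5}$ kills $\Phi_1$. It then kills $\Phi_2$ too, and setting $j=0$ gives \eqref{dong}.

Now fix $\alpha$ and put $y_k=\alpha+k\xi+2\rho\in V$. For $j=0,1$, the sequence
\[ G^j_k=[L_{(k+j)\xi},L_{\alpha-j\xi}]=\la(k+j)\xi+\rho,y_k\ra L_{\alpha+k\xi} \]
is a shift of $-[L_{\alpha-j\xi},E^0]$. We have
\[ \la\xi,y_k\ra L_{\alpha+k\xi}=G^1_k-G^0_k,\qquad \la\rho,y_k\ra L_{\alpha+k\xi}=G^0_k-k(G^1_k-G^0_k). \]
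The vectors $\xi,\rho$ form a basis of $V$. Hence, in a relation $\perp_n$ between strings, we may replace $E^0$ by any string $k\mapsto\bd(t^{\alpha+k\xi}\otimes u)$ at the cost of raising $n$ by $6$. Doing so on both sides proves the proposition with $n=m+12$.
\end{proof}

\subsection{The cover}
Make $P\otimes M$ an $\cA\cV_\pi$-module, with $W$ acting diagonally and $\cA$ acting on $P$. The map $\mathrm{ev}(p\otimes v)=\bd(p)v$ is a $W$-homomorphism onto $W'M=M$. The subspace
\[ Q=\{q\in P\otimes M\mid \mathrm{ev}(fq)=0\text{ for all }f\in\cA\} \]
is an $\cA\cV_\pi$-submodule, because $[L_\lambda,\cA]\subset\cA$. We set $\widehat M=(P\otimes M)/Q$. The map $\mathrm{ev}$ factors through $\widehat M$.

\begin{prop}\label{cover}
The space $\widehat M_0$ is finite-dimensional. For each $u\in V$, the function $\lambda\mapsto\la\lambda+2\rho,u\ra D(\lambda)\in\End\widehat M_0$ is polynomial.
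\end{prop}

\begin{proof}
Let $p,p'\in P$ and $v\in M$ be homogeneous, with degrees adding up to $0$. By Proposition \ref{diff}, the function
\[ g(\lambda)=t^{-\lambda}p\otimes\bd(t^\lambda p')v\in\widehat M_0 \]
is killed by the $n$-th difference operator in each direction $\vep_i$. So it is a polynomial, and all its values lie in the span of its values on any given translate of $B_n$. Choose the translate on which $\bd(t^\lambda p')v$ has its degree in $B_n$. This shows that $g(0)$ lies in the image of the finite-dimensional space $\bigoplus_{b\in B_n}P_{-b}\otimes M_b$. The vectors $g(0)$ span $\widehat M_0$, since $M=W'M$.

For the second assertion, we have
\[ D(\lambda)(p\otimes v)=(t^{-\lambda}L_\lambda p)\otimes v+t^{-\lambda}p\otimes L_\lambda v . \]
The first term is polynomial in $\lambda$. After multiplication by $\la\lambda+2\rho,u\ra$, the second is a function of the form $g$.
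\end{proof}

\subsection{The operator $D(\lambda)$}
Recall that, for a finite-dimensional Lie algebra $\fg$, the ideal $[\fg,\fg]\cap\Rad\fg$ acts by zero on every finite-dimensional simple module \cite[Proposition 9.17]{FH}. The second step of the next proof is a shorter form of \cite[\S3.3]{BI}.

\begin{prop}\label{jets}
Let $U$ be a finite-dimensional simple $\cD$-module on which $\la\lambda+2\rho,u\ra D(\lambda)$ is polynomial in $\lambda$ for every $u\in V$. Then $\cA\otimes U\cong T(\beta,n)$ for some $\beta$ and $n$. If $\pi(\Lambda)$ lies in a line, then $n=0$.
\end{prop}

\begin{proof}
\emph{Step 1: $D$ is polynomial.}
Choose a basis $u_1,u_2$ of $V$, with $u_1\in\pi(\Lambda)$ regular, and put $y_i(\lambda)=\la\lambda+2\rho,u_i\ra$. These two polynomials are coprime: either their linear parts are independent, or $y_1$ is a non-zero constant. From $y_2\cdot(y_1D)=y_1\cdot(y_2D)$ we get a polynomial $\widetilde D$ with $y_iD=y_i\widetilde D$. So $D(\lambda)=\widetilde D(\lambda)$ unless $\lambda$ is exceptional. The polynomial $\widetilde D$ satisfies \eqref{DD} when $\lambda,\mu,\lambda+\mu$ are regular, and therefore always.

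For exceptional $\lambda$, put $Z_\lambda=D(\lambda)-\widetilde D(\lambda)$. Subtracting the two relations \eqref{DD} gives
\[ [Z_\lambda,\widetilde D(\mu)]=2h(\mu)Z_\lambda \]
for regular $\mu$, and so for all $\mu$. If $\lambda,\lambda'$ are both exceptional, the right side of \eqref{DD} vanishes, and we deduce $[Z_\lambda,Z_{\lambda'}]=0$. Let $\mathfrak h\subset\End U$ be the Lie algebra spanned by the $\widetilde D(\mu)$ and the $Z_\lambda$. It acts irreducibly, and the $Z_\lambda$ span an abelian ideal contained in $[\mathfrak h,\mathfrak h]$. Hence $Z_\lambda=0$.

\emph{Step 2: the reductive quotient.}
Identify $\cD$ with $\cA$ by $D(\lambda)\mapsto t^\lambda$, and let $I$ be the augmentation ideal. By Step 1, $I^s$ kills $U$ for some $s\ge3$. For $j\geq1$ we have $I^j/I^{j+1}=S^j\Lambda_\C$, where $\Lambda_\C=\Lambda\otimes\C$ and $\lambda$ is the class of $t^\lambda-1$.

For $x\in V$, let $\partial_x$ be the derivation $t^\mu\mapsto\la x,\mu\ra t^\mu$. A linear map whose value on $t^\mu$ is affine in $\mu$ vanishes on $I^2$. So \eqref{DD} gives
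\[ [t^\lambda,g]=(t^\lambda-1)\partial_{\lambda+\rho}g-h(\lambda)t^\lambda g\qquad(g\in I^2). \]
Thus $I^j$ is an ideal of $\cD$ for $j\geq2$, and $t^\lambda$ acts on $\lambda^j\in I^j/I^{j+1}$ by the scalar $(j-1)h(\lambda)$. The powers $\lambda^j$ with $\lambda$ regular span $S^j\Lambda_\C$. Hence, in $\fg=\cD/I^s$, the image of $I^2$ lies in $[\fg,\fg]$.

The quotient $\cD/I^2=\C1\oplus\Lambda_\C$ has $1$ in its centre, and
\[ [\lambda,\mu]=h(\mu)\lambda-h(\lambda)\mu-\la\lambda,\mu\ra1 . \]
Its derived algebra lies in the abelian subalgebra $\C1\oplus\ker h$ and has codimension at most $2$. So $\cD/I^2$ is solvable, and the surjection $a$ induces an isomorphism $\fg/[\fg,\fg]\cong V$.

On $I^2$, the bracket is the restriction of the bilinear map
\[ (t^\lambda,t^\mu)\mapsto\big(\la\lambda,\mu\ra+h(\mu)-h(\lambda)\big)t^{\lambda+\mu}. \]
Therefore $[I^i,I^j]\subset I^{i+j-2}$ for $i,j\geq2$, and $I^3/I^s$ is nilpotent. The bracket on $I^2/I^3=S^2\Lambda_\C$ is the Poisson bracket of the form pulled back from $V$. If $\pi(\Lambda)$ lies in a line, this form is zero. Then $\fg$ is solvable, and $U$ is a character of $V$.

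Otherwise $c$ induces the natural surjection $S^2\Lambda_\C\to S^2V$. Its kernel is $R\cdot\Lambda_\C$, where $R=\ker(\Lambda_\C\to V)$, and the derived algebra of this kernel lies in the central subspace $S^2R$. Hence $\Rad\fg=\ker c$. The surjection $(a,c):\fg\to V\oplus S^2V$ thus has kernel $[\fg,\fg]\cap\Rad\fg$. So $U=S^nV$, with $V$ acting by a linear form $\la\cdot,\beta\ra$.
\end{proof}

A composition series of the $\cD$-module $\widehat M_0$ gives a finite filtration of $\widehat M$ by $\cA\cV_\pi$-submodules. The first term not killed by $\mathrm{ev}$ maps onto $M$. Propositions \ref{cover} and \ref{jets} now give the following.

\begin{thm}\label{cusp}
The module $M$ is a quotient of some $T(\beta,n)$, with $n=0$ if $\pi(\Lambda)$ lies in a line.
\end{thm}

\section{Modules with a finite-dimensional component}

\subsection{Restricted $\bW$-modules}
A vector $y$ in a $\bW$-module is \textbf{restricted} if $e_ky=0$ for $k\gg0$. Such vectors form a submodule. A module is restricted if all its vectors are.

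\begin{lemma}\label{lead}
Let $y$ be restricted. If a non-zero polynomial in $z_1,\dots,z_s$ kills the array $(e_{k_1}\cdots e_{k_s}y)$, then $e_0^sy=0$.
\end{lemma}

\begin{proof}
Order $\Z^s$ lexicographically, comparing $k_s$ first. If the array is non-zero, its support has a greatest element $\mathbf k$. Let $\mathbf m$ be the least exponent occurring in the polynomial. After the polynomial is applied, the entry at $\mathbf k-\mathbf m$ is non-zero, a contradiction. So the whole array vanishes.
\end{proof}

\begin{lemma}\label{grow}
For each $d\geq0$ there is an integer $C(d)\geq 1$ with the following property. Let $N$ be a restricted weight $\bW$-module, and let $x\ne0$.
\begin{enumerate}
\item The operator $e_{-1}$ is injective on $N_x$.
\item If $N_x\ne0$, then $\dim N_{x-k}>d$ for all $k\ge C(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $[e_{-1},e_k]=(k+1)e_{k-1}$, a restricted vector killed by $e_{-1}$ is killed by all $e_k$ with $k\geq-1$. This proves (1). It also shows that $e_{-1}$ is injective on every non-trivial simple restricted weight module, because a kernel vector would be a highest weight vector of weight $0$.

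Let $L(y)$ be the simple module of highest weight $y$. Its multiplicity at level $k$ is the rank of the Shapovalov matrix, whose entries are polynomials in $y$. So the sets
\[ \mathcal Z_k=\{0\}\cup\{y\mid\dim L(y)_{y-k}\le d\} \]
are Zariski closed in $\C$. They decrease with $k$, by the injectivity of $e_{-1}$. For $y\neq0$, the module $L(y)$ is not cuspidal, by Theorem \ref{BFthm} and Lemma \ref{lead}. Thus $\bigcap\mathcal Z_k=\{0\}$, and $\mathcal Z_k=\{0\}$ for all $k$ from some $C(d)$ on.

Now suppose that $N_x\neq0$ and $\dim N_{x-k}\le d$ for some $k\geq C(d)$. Take a simple subquotient $L$ with $L_x\neq0$. Then $0<\dim L_{x-k}<\infty$. By \cite{MZ1}, a simple weight $\bW$-module with a non-zero finite-dimensional weight space has finite multiplicities. By \cite{M}, $L$ is then a highest weight module, a lowest weight module or a module of the intermediate series. Non-trivial simple modules of the last two kinds are not restricted. So $L=L(x+j)$ with $j\geq0$ and $x+j\neq0$. But then $x+j\in\mathcal Z_{k+j}=\{0\}$, a contradiction.
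\end{proof}

\subsection{Modules with a vanishing component}
The computation in part (1) below is due to Mazorchuk and Zhao \cite{MZ1}.

\begin{lemma}\label{hole}
Let $N$ be a $W$-module on which $L_0$ acts in degree $\nu$ by $\omega(\nu)=\omega(0)+h(\nu)$. Let $\delta$ be regular. Suppose that $N_\mu=0$ and that $\omega(\mu)$, $\omega(\mu-\delta)$, $\omega(\mu+\delta)$ are non-zero. Then:
\begin{enumerate}
\item $N^-=\bigoplus_{j\geq1}N_{\mu-j\delta}$ is a $\bW_\delta$-submodule;
\item $U(W)_{2\delta}\,N_{\mu-\delta}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v\in N_{\mu-\delta}$, and let $(e_k)$ be the basis of $\bW_\delta$.

(1) As $e_{\pm1},e_{\pm2}$ generate $\bW_\delta$, it is enough to show that $w=e_2v$ is zero. From $e_1v=0$ we get $e_3v=e_1w$ and $6e_5v=e_1^3w$. Since $e_5=[e_2,e_3]$, it follows that
\[ (e_1^3-6e_2e_1+6e_3)w=0 . \]
We have $e_{-1}w=0$ and $e_0w=xw$, where $x=1+\omega(\mu)/h(\delta)\notin\{0,1,2\}$. Applying $e_{-1}$ three times gives, in turn,
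\[ 6(x-2)(e_1^2-2e_2)w=0,\qquad 4(x-1)e_1w=0,\qquad 2xw=0 . \]

(2) Let $\lambda_1+\dots+\lambda_r=2\delta$. Consider the $\bW_\delta$-modules $F_i=\bigoplus_k\C L_{\lambda_i+k\delta}$ and their tensor product $F$. Take a linear form $g$ on $N$ which vanishes on all components except $N_{\mu+\delta}$. Define $f\in F^*$ by
\[ f(X_1\otimes\dots\otimes X_r)=g(X_1\cdots X_rv). \]
For $k\geq1$, part (1) gives $e_kv=0$ and $e_kN_{\mu+\delta-k\delta}=0$, so $e_kf=0$. Also $e_0f=-2f$.

On a basis vector of $F_i$, the product $e_{k_1}\cdots e_{k_s}$ gives a polynomial of degree $\le s$ in the $k_j$ times a vector depending only on $\sum k_j$. Expand a product of $r+1$ generators acting on $F$ by the Leibniz rule. In each term, two of them act on the same tensor factor. Therefore
\[ \prod_{1\le i<j\le r+1}(z_i-z_j)^{r+2} \]
kills the array $(e_{k_1}\cdots e_{k_{r+1}})$ on $F$, and hence on $F^*$. Lemma \ref{lead} gives $e_0^{r+1}f=0$, so $f=0$. As $g$ was arbitrary, $L_{\lambda_1}\cdots L_{\lambda_r}v=0$.
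\end{proof}

\subsection{Restricted directions}\label{dir}
In this subsection, $\Lambda$ is finitely generated and $M$ is a non-trivial simple module. Let $\Theta$ be the set of $\xi\in\Lambda$ with the following property: for all $\lambda\in\Lambda$ and $v\in M$,
\[ L_{\lambda+k\xi}v=0\quad\text{for all large $k$ such that $\lambda+k\xi$ is not exceptional.} \]
For fixed $\xi$, the vectors $v$ satisfying this for all $\lambda$ form a submodule. So it is enough to test one non-zero vector. If $\xi\in\Theta$ is regular, then $M$ is restricted over $\bW_\xi$.

\begin{lemma}\label{cone}
There is a non-zero additive map $\ell:\Lambda\to\R$ with $\ell\ge0$ on $\Theta$.
\end{lemma}

\begin{proof}
We first show that $\Theta$ is closed under addition. Let $\xi,\xi'\in\Theta$, and suppose that $\sigma=\lambda+k(\xi+\xi')$ is not exceptional. The polynomial
\[ b\mapsto h(b+k\xi)\,h(\lambda-b+k\xi')\,\la b+k\xi+\rho,\sigma+2\rho\ra \]
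is non-zero, so it is non-zero at some $b\in B_3$. By \eqref{br}, $L_\sigma$ is then a multiple of $[L_{b+k\xi},L_{\lambda-b+k\xi'}]$, and both indices are regular. As $B_3$ is finite, $L_\sigma$ kills any given vector for $k\gg0$.

Since $W'M\neq0$, we have $0\notin\Theta$. If the convex cone spanned by $\Theta$ were all of $\Lambda\otimes\R$, then by rationality a non-empty sum of elements of $\Theta$ would be torsion. That would give $0\in\Theta$. So the cone is proper, and it lies in a closed half-space.
\end{proof}

\begin{lemma}\label{gen}
Let $\gamma$ be regular, and let $\lambda_i\in\Lambda$ satisfy $\la\gamma,\lambda_i+\rho\ra\ne0$. Suppose that $w\in M$ is killed by $L_\gamma$, $L_{2\gamma}$ and all $L_{\lambda_i}$. Then $L_{\sigma+k\gamma}w=0$ for $k\gg0$, for each $\sigma$ in the monoid generated by $\pm\gamma$ and the $\lambda_i$. In particular, $\gamma\in\Theta$ if $w\neq0$ and this monoid is $\Lambda$.
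\end{lemma}

\begin{proof}
The assertion holds for $\sigma=0$, and it is stable under $\sigma\mapsto\sigma\pm\gamma$. It is stable under $\sigma\mapsto\sigma+\lambda_i$, because the coefficient $\la\lambda_i+\rho,\sigma+k\gamma+\rho\ra$ of $[L_{\lambda_i},L_{\sigma+k\gamma}]$ is non-zero for $k\gg0$.
\end{proof}

Fix a finite generating set $F=-F$ of $\Lambda$ consisting of regular elements. The polynomial
\[ q(\gamma)=h(\gamma)\prod_{f\in F}\la\gamma,f+\rho\ra\la f,\gamma+\rho\ra \]
is non-zero. Put $F_0=F\cup\{0\}$, $B=B_{\deg q}$ and $E=B+F_0$.

\begin{lemma}\label{count}
\begin{enumerate}
\item If $q(\gamma)\neq0$ and a non-zero vector is killed by $L_{\gamma+f}$ for all $f\in F_0$, then $\gamma$ is a regular element of $\Theta$.
\item If $\sum_{b\in E}\dim M_{\kappa+b}$ is finite and smaller than $\dim M_\nu$, then $\kappa-\nu+B$ contains a regular element of $\Theta$.
\end{enumerate}
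\end{lemma}

\begin{proof}
(1) We have $[L_{\gamma+f},L_{\gamma-f}]=2\la f,\gamma+\rho\ra L_{2\gamma}$. So Lemma \ref{gen} applies to the elements $\gamma+f$, $f\in F$.

(2) Choose $\gamma\in\kappa-\nu+B$ with $q(\gamma)\ne0$. By comparing dimensions, we see that the operators $L_{\gamma+f}$, $f\in F_0$, have a common non-zero kernel vector in $M_\nu$.
\end{proof}

\begin{prop}\label{ghw}
Suppose that $M$ is not cuspidal, and that $\dim M_\mu<\infty$ for some $\mu$ with $\omega(\mu)\neq0$. Then $\Theta$ contains a regular element.
\end{prop}

\begin{proof}
If all components of non-zero weight are finite-dimensional, apply Lemma \ref{count}(2) with $\kappa$ such that $\omega$ has no zero on $\kappa+E$. So assume that some component of non-zero weight is infinite-dimensional.

For a vector space $Y$, let $\widetilde Y$ be the space of sequences in $Y$ modulo the sequences that span a finite-dimensional subspace. This is a linear functor, and $\widetilde Y=0$ if and only if $\dim Y<\infty$. A linear map with finite-dimensional kernel induces an injective map. Thus $N=\bigoplus_\nu\widetilde{M_\nu}$ is a $W$-module with the same weight function $\omega$, and
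\[ N_\mu=0,\qquad L_0N\neq0 . \]

Choose regular generators $\delta_1,\dots,\delta_r$ of $\Lambda$ with $\omega(\mu\pm\delta_i)\ne0$, and treat them one at a time. If $N_{\mu-\delta_i}=0$, replace $\delta_i$ by $-\delta_i$. Otherwise, replace $N$ by the submodule generated by a non-zero vector of $N_{\mu-\delta_i}$, and use Lemma \ref{hole}(2). At the end we have a submodule $N$ with
\[ L_0N\ne0,\qquad N_\mu=N_{\mu+\delta_1}=\dots=N_{\mu+\delta_r}=0. \]

No non-zero polynomial $p$ vanishes on $\supp N$. Indeed, suppose that one does, and take $v\in N_\nu$ with $L_0v\neq0$. Choose a regular $\lambda$ with $p(\nu+\lambda)p(\nu-\lambda)\neq0$. Then $L_{\pm\lambda}v=0$, which contradicts $[L_\lambda,L_{-\lambda}]=-2h(\lambda)L_0$.

Hence there is $\gamma$ with $N_{\mu-\gamma}\neq0$ such that $h(\gamma)$, $\omega(\mu\pm\gamma)$ and all $\la\gamma,\delta_i+\rho\ra$ are non-zero. Put $\lambda_i=\gamma+\delta_i$. The space $N_{\mu-\gamma}$ is killed by $L_\gamma$ and the $L_{\lambda_i}$, and also by $L_{2\gamma}$ according to Lemma \ref{hole}(1). So the common kernel of these finitely many operators in $M_{\mu-\gamma}$ is infinite-dimensional. Let $w$ be a non-zero vector in it.

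Put $\xi=\lambda_1+\dots+\lambda_r+k\gamma$ with $k>0$ large. By Lemma \ref{gen}, $L_\xi w=L_{2\xi}w=0$. For large $k$, the numbers $h(\xi)$, $\la\xi,\gamma+\rho\ra$ and $\la\xi,\lambda_i+\rho\ra$ are non-zero. The elements $-\xi,\gamma,\lambda_1,\dots,\lambda_r$ generate $\Lambda$ as a monoid. A second application of Lemma \ref{gen} gives $\xi\in\Theta$.
\end{proof}

\subsection{Modules supported in a half-space}
In the next lemma, $\Lambda$ is arbitrary.

\begin{lemma}\label{depth}
Let $M$ be a non-trivial simple module, and let $\ell:\Lambda\to\R$ be additive and bounded above on $\supp M$.
\begin{enumerate}
\item If $\nu-\kappa$ is regular, $\ell(\nu)>\ell(\kappa)$ and $\omega(\nu)\ne0$, then $\dim M_\nu\le\dim M_\kappa$.
\item If $\nu\in\supp M$, $\xi$ is regular and $\ell(\nu-\kappa)>(C(d)+4)\ell(\xi)>0$, then $\dim M_\kappa>d$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\xi$ is regular and $\ell(\xi)>0$, then $M$ is restricted over $\bW_\xi$. So (1) follows from Lemma \ref{grow}(1).

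For (2), take $0\neq v\in M_\nu$. Suppose that $L_{-\xi}v=L_{-2\xi}v=0$. Then for each $\lambda$ and all large $k$, the vector $v$ is killed by
\[ [L_{-k\xi},L_{\lambda+k\xi}]=\la\rho-k\xi,\lambda+2\rho\ra L_\lambda . \]
This gives $W'v=0$, which is impossible. Hence, for some $j\in\{0,1,2\}$, the component $M_{\nu-j\xi}$ is non-zero and has non-zero weight.

Choose $k$ with $C(d)\le k\le C(d)+2$ such that $\nu'=\nu-(j+k)\xi$ has non-zero weight and $\nu'-\kappa$ is regular. Each of these conditions excludes at most one $k$. By (1) and Lemma \ref{grow}(2), $\dim M_\kappa\ge\dim M_{\nu'}>d$.
\end{proof}

When $\ell(\lambda)>0$, there is a regular $\xi$ with $0<\ell(\xi)\le\ell(\lambda)$. Take $\lambda$ itself if it is regular. Otherwise add a suitable multiple of $\lambda$ to any regular element.

\begin{prop}\label{half}
Let $\Lambda$ be finitely generated, and let $M$ be as in Proposition \ref{ghw}. There is a non-zero additive $\ell:\Lambda\to\R$ such that $\ell_{\max}=\sup\ell(\supp M)$ is finite. If $\dim M_\kappa<\infty$ for some $\kappa$ with $\ell(\kappa)<\ell_{\max}$, then $\ell(\Lambda)$ is cyclic and the top of $M$ is cuspidal.
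\end{prop}

\begin{proof}
Take $\ell$ from Lemma \ref{cone} and a regular $\xi\in\Theta$ from Proposition \ref{ghw}. By Lemma \ref{grow}(2), $M_{\mu'}=0$ for $\mu'=\mu+k\xi$ with $k$ large.

Choose $\lambda$ such that $q$ has no zero on $\lambda+E$, and then take $k'$ large. Every $\xi'\in\lambda+k'\xi+E$ has $q(\xi')\neq0$ and $\omega(\mu'+\xi')\neq0$. Moreover the operators $L_{\xi'+f}$, $f\in F_0$, kill a fixed non-zero vector. By Lemma \ref{count}(1), $\xi'$ is a regular element of $\Theta$. Lemma \ref{grow}(1) then gives $M_{\mu'+\xi'}=0$.

Thus $M$ vanishes on $\mu''+E$, where $\mu''=\mu'+\lambda+k'\xi$. By Lemma \ref{count}(2), every $\nu\in\supp M$ satisfies $\ell(\nu)\le\ell(\mu'')+\max\ell(B)$. This proves the first assertion.

Now let $d=\dim M_\kappa$, and take $\nu\in\supp M$ with $\ell(\nu)>\ell(\kappa)$. By Lemma \ref{depth}(2) and the remark after it, all positive values of $\ell$ are at least $\ell(\nu-\kappa)/(C(d)+4)$. So $\ell(\Lambda)$ is cyclic, and $M$ has a top $X$, a simple module over $W_{\ker\ell}$.

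If $\ker\ell\subset K$, then $X$ is a shift of some $X_\psi$ and is cuspidal. Let $\ker\ell\not\subset K$. By Lemma \ref{depth}(1), the multiplicities of $X$ are at most $d$ outside two cosets of $K$. Suppose that $X$ is not cuspidal. Then Lemma \ref{count}(2), applied to $X$, gives a regular $\eta\in\ker\ell$ such that $X$ is restricted over $\bW_\eta$. For $\nu'\in\supp X$ of non-zero weight, Lemma \ref{grow}(2) gives $\dim X_{\nu'-k\eta}\to\infty$ as $k\to\infty$. This is a contradiction, because $\nu'+\Z\eta$ meets each coset of $K$ at most once.
\end{proof}

\section{Proof of the Main Theorems}

\subsection{Irreducibility of tensor modules}
Here $\Lambda$ is arbitrary. The use of the quartic term in the next proof comes from \cite[\S4.2]{BI}.

\begin{lemma}\label{irr}
\begin{enumerate}
\item The module $\cS(\beta)$ is simple. Every non-trivial simple subquotient of $T(\beta,0)$ or $T(\beta,1)$ is isomorphic to some $\cS(\beta')$.
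\item If $\pi(\Lambda)$ spans $V$, then $T(\beta,n)$ is simple for $n\ge2$, and the modules $\cS(\beta)$ and $T(\beta,n)$, $n\geq2$, are pairwise non-isomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $b=\beta+\nu$ and $b'=\beta+\nu'$ lie outside $\{0,-\rho\}$. In $T(\beta,0)$,
\[ L_{\nu'-\nu-\lambda}L_\lambda t^\nu=\la b'+\rho,b+\lambda\ra\la\lambda+\rho,b\ra\, t^{\nu'}. \]
Both factors are non-zero polynomials in $\lambda$, because $\rho$ and $\pi(\Lambda)$ span $V$. So $\cS(\beta)$ is simple. The rest follows from \eqref{dR}, whose homology is supported in one coset of $K$.

(2) Let $\bigoplus t^\nu\otimes Y_\nu$ be a submodule of $T(\beta,n)$. For $x\in V$, put $E_x=\{x^2,\cdot\}\in\End S^nV$. On the component of degree $\nu$, the operator $L_{\gamma-\lambda}L_\lambda$ is a polynomial in $\pi(\lambda)$ with quartic part $\frac14E_\lambda^2$. As $\pi(\Lambda)$ is Zariski dense in $V$, we get $E_x^2Y_\nu\subset Y_{\nu+\gamma}$ for all $x$ and $\gamma$. For $n\geq2$ and $x\neq0$ we have $E_x^2\ne0$. So it suffices to show that a non-zero subspace $Y$ stable under all $E_x^2$ equals $S^nV$.

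Let $\la x,y\ra=1$ and $H=\{xy,\cdot\}$. The coefficient of $s^2$ in $E_{x+sy}^2$ is $6H^2-2n(n+2)$, so $Y$ is stable under $H^2$. Since $E_x$ is nilpotent, $Y$ meets $\ker E_x^2=\C x^n\oplus\C x^{n-1}y$ non-trivially. The eigenvalues $n^2$ and $(n-2)^2$ of $H^2$ on this plane are distinct. Hence $Y$ contains $x^n$ or $x^{n-1}y$. The same holds with $y+x$ in place of $y$, so $x^n\in Y$. The powers $x^n$ span $S^nV$.

Finally, the multiplicities determine $n$, where $n=0$ for $\cS(\beta)$. Take a non-zero component of non-zero weight $h(b)$, with $b=\beta+\nu$. The trace of $L_{-\lambda}L_\lambda$ on it equals
\[ -(n+1)\la\lambda,b+\tfrac12\rho\ra^2 \]
plus terms depending only on $n$, $h(b)$ and $\lambda$. This determines $b+\frac12\rho$ up to sign, and the value $h(b)\neq0$ fixes the sign.
\end{proof}

Together with Theorem \ref{cusp}, this proves the cuspidal part of Theorem \ref{A} for finitely generated $\Lambda$.

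\subsection{Multiplicities of $L_\ell(X)$}
Again $\Lambda$ is arbitrary. Write $\Lambda=\Lambda_0\oplus\Z\vep$, with $\Lambda_0=\ker\ell$ and $\ell(\vep)=1$. The finiteness argument below is that of \cite{BB,BZ}. The criterion in part (2) is analogous to the one for Block type algebras in \cite{SXX}.

\begin{prop}\label{fin}
\begin{enumerate}
\item The modules of type {\rm(3)} in Theorem \ref{A} are Harish-Chandra modules.
\item If $\Lambda_0=K$, then $L_\ell(X_\psi)$ is Harish-Chandra if and only if $\varphi$ is exp-polynomial. It is trivial if and only if $\varphi=0$.
\end{enumerate}
\end{prop}

\begin{proof}
A fixed component at depth $k$ below the top is spanned by vectors
\[ v=L_{-k_1\vep+\alpha_1}\cdots L_{-k_s\vep+\alpha_s}x,\qquad k_i>0,\quad\sum k_i=k, \]
with $\alpha_i\in\Lambda_0$ and $x\in X$ homogeneous. A vector of this component is determined by the finitely many functions
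\begin{equation}\label{test}
(\alpha'_1,\dots,\alpha'_r)\mapsto L_{j_1\vep+\alpha'_1}\cdots L_{j_r\vep+\alpha'_r}v,\qquad j_i>0,\quad\sum j_i=k.
\end{equation}
We compute them by repeatedly moving the rightmost factor of non-negative level to the right.

(1) Lift $x$ to the tensor module $T(\beta,n)$ over $W_{\Lambda_0}$, compute in the module induced from it, and omit the power of $t$ in the result. Each bracket, and each action on the top, removes one factor and contributes a polynomial of degree $\le2$ in the $\pi(\alpha'_i)$. So the lifted functions \eqref{test} lie in the finite-dimensional space of $S^nV$-valued polynomials on $V^r$ of degree $\le4k$. A linear combination of the vectors $v$ whose lifted functions vanish is zero in $L_\ell(X)$. This proves (1).

(2) Now $W_{\Lambda_0}$ is abelian. In the computation, an element $L_\sigma$ with $\sigma\in K$ arises only as a bracket of elements of opposite non-zero levels. By \eqref{br}, it carries the factor $\bar\sigma+2$. Hence the functions \eqref{test} are linear combinations of products of two kinds of factors: a polynomial of bounded degree in the $\bar\alpha'_i$, and at most $2k$ translates of $\varphi$ evaluated at partial sums of the $\alpha'_i$. If $\varphi$ is exp-polynomial, such products span a finite-dimensional space.

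Conversely, suppose that $L_\ell(X_\psi)$ is Harish-Chandra and $\varphi\neq0$. Put $\varphi_\alpha=\varphi(\alpha+\cdot)$. The vectors $v_\alpha=L_{-\vep+\alpha}L_{-\vep-\alpha}t^0$, $\alpha\in K$, all have the same degree. The coefficient of $t^{\alpha'+\alpha''}$ in $L_{\vep+\alpha'}L_{\vep+\alpha''}v_\alpha$ is
\begin{multline*}
h(\vep)^2\big(\varphi_\alpha(\alpha')\varphi_{-\alpha}(\alpha'')+\varphi_{-\alpha}(\alpha')\varphi_\alpha(\alpha'')\big)\\
-h(\vep)^3(\bar\alpha+\bar\alpha''+1)(\bar\alpha+\bar\alpha''+2)\,\varphi(\alpha'+\alpha'').
\end{multline*}
As $\alpha$ varies, the last term stays in a space of functions of dimension at most $3$. So the tensors $\varphi_\alpha\otimes\varphi_{-\alpha}+\varphi_{-\alpha}\otimes\varphi_\alpha$ span a finite-dimensional space. They therefore lie in $\Phi\otimes\Phi$ for some finite-dimensional space $\Phi$ of functions. Since $\varphi_{\pm\alpha}\neq0$, this forces $\varphi_\alpha\in\Phi$ for all $\alpha$.

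Finally, $\varphi=0$ means that $\psi$ vanishes at all non-exceptional elements. As $\psi$ is non-zero on a set generating a group as a monoid, this happens only for $\psi=0$.
\end{proof}

By Lemma \ref{depth}(2), a non-trivial $L_\ell(X)$ is not cuspidal, and its support contains every $\kappa$ with $\ell(\kappa)\ll0$. So the module determines $\ell$. To finish the proof of Theorem \ref{A}, it remains to show that the list is complete.

\subsection{Finitely generated groups}
Let $\Lambda$ be finitely generated. Let $M$ be a non-trivial simple Harish-Chandra module which is not cuspidal. By Proposition \ref{half}, $M\cong L_\ell(X)$ with $\ell:\Lambda\to\Z$ onto and $X$ cuspidal. If $\ker\ell\not\subset K$, the cuspidal classification shows that $M$ is of type (3). If $\ker\ell=K$, then \S\ref{gr} and Proposition \ref{fin} show that it is of type (4). This proves Theorem \ref{A} for finitely generated $\Lambda$.

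\begin{proof}[Proof of Theorem \ref{B}]
Part (1) is contained in Proposition \ref{half}. We prove (2) by induction on the rank of $\Lambda$. If $M$ is cuspidal, take $\Lambda_0=\Lambda$. Otherwise take $\ell$ as in Proposition \ref{half}. Either $\ell(\mu)=\ell_{\max}$, or $\ell(\Lambda)$ is cyclic and the top is cuspidal. In both cases $M$ has a top $X_1$, a simple module over $W_{\ker\ell}$.

If $\ker\ell\subset K$ or $X_1$ is cuspidal, we are done. Otherwise $X_1$ contains $M_\mu$, and by induction $X_1\cong L(X)$ for an ordered quotient $\ker\ell/\Lambda_0$. Order $\Lambda/\Lambda_0$ first by $\ell$ and then by this order. The top of $M$ is then $X$.
\end{proof}

\subsection{Arbitrary groups}
Let $M$ be a non-trivial simple Harish-Chandra module. Shift the grading so that $M_0\neq0$ and $\omega(0)\neq0$. The space $M_0$ is a finite-dimensional simple $U(W)_0$-module. So it is simple over $U(W_\Delta)_0$ for all sufficiently large finitely generated subgroups $\Delta\not\subset K$, and we consider only these.

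Let $M^\Delta$ be the unique simple quotient of $U(W_\Delta)M_0$. It is a non-trivial Harish-Chandra $W_\Delta$-module. The dimension of $M^\Delta_\nu$ is the dimension of $U(W_\Delta)_\nu M_0$ modulo the vectors killed by $U(W_\Delta)_{-\nu}$. It increases with $\Delta$, and it equals $\dim M_\nu$ for large $\Delta$.

\emph{Case 1: every $M^\Delta$ is cuspidal.}
Put $n=\dim M_0-1$. Let $\mathcal Z_\Delta$ be the set of $\beta\in V$ such that each element of $U(W_\Delta)_0$ has the same trace on $M_0$ as on $T(\beta,n)_0$. These sets are Zariski closed and decrease with $\Delta$. They are non-empty by the finitely generated case, so they have a common point $\beta$. Then $M_0\cong T(\beta,n)_0$ as $U(W)_0$-modules. A simple graded module is determined by any of its non-zero components, so $M$ is a subquotient of $T(\beta,n)$. If $n>0$, then $n\geq 2$ and $\pi(\Delta)$ spans $V$. By Lemma \ref{irr}, $M$ is of type (1) or (2). This case includes every cuspidal $M$.

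\emph{Case 2: some $M^{\Delta_1}$ is not cuspidal.}
For all $\Delta\supset\Delta_1$, the module $M^\Delta$ is then of type (3) or (4), for a surjection $\ell_\Delta:\Delta\to\Z$.

Let $\Delta\subset\Delta'$, and let $\xi\in\Delta$ be regular with $\ell_\Delta(\xi)>0$. By Lemma \ref{depth}(2), $\dim M^\Delta_{-k\xi}\to\infty$ as $k\to\infty$, and so $\dim M^{\Delta'}_{-k\xi}\to\infty$. If $\ell_{\Delta'}(\xi)\le0$, Lemma \ref{depth}(1) would bound these dimensions, for large $k$, by $\dim M_\kappa$ for any fixed $\kappa$ with $\ell_{\Delta'}(\kappa)<0$. Hence $\ell_{\Delta'}(\xi)>0$. Applying this to the regular elements of $\xi+\Z\lambda$, for $\lambda\in\ker\ell_\Delta$, shows that $\ell_{\Delta'}(\lambda)=0$. So the restriction of $\ell_{\Delta'}$ to $\Delta$ is a positive integer multiple of $\ell_\Delta$.

Fix $\kappa\in\Delta_1$ with $\ell_{\Delta_1}(\kappa)=-1$. Put $d=\dim M_\kappa$ and $m_\Delta=\max\ell_\Delta(\supp M^\Delta)\ge0$. Lemma \ref{depth}(2), applied with a regular $\xi$ such that $\ell_\Delta(\xi)=1$, gives
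\[ m_\Delta-\ell_\Delta(\kappa)\le C(d)+4 . \]
The non-negative integers $m_\Delta$ and $-\ell_\Delta(\kappa)$ increase with $\Delta$, so both are eventually constant. Thus, for large $\Delta$, the maps $\ell_\Delta$ are the restrictions of a single surjection $\ell:\Lambda\to\Z$, which is bounded above on $\supp M$. Hence $M\cong L_\ell(X)$.

Any two components of $X$ have the same dimensions as the corresponding components of the top of $M^\Delta$, for $\Delta$ large. The non-zero components of that top all have the same dimension. So $X$ is cuspidal. By Case 1, \S\ref{gr} and Proposition \ref{fin}, $M$ is of type (3) or (4). This completes the proof of Theorem \ref{A}. \qed

\begin{thebibliography}{MZ2}
\bibitem[BB]{BB} S.~Berman and Y.~Billig, \emph{Irreducible representations for toroidal Lie algebras}, J. Algebra \textbf{221} (1999), 188--231.
\bibitem[BF]{BF} Y.~Billig and V.~Futorny, \emph{Classification of irreducible representations of Lie algebra of vector fields on a torus}, J. Reine Angew. Math. \textbf{720} (2016), 199--216; arXiv:1304.5458.
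\bibitem[BI]{BI} Y.~Billig and K.~Iohara, \emph{Classification of simple cuspidal modules over a lattice Lie algebra of Witt type}, arXiv:1809.04548.
\bibitem[BZ]{BZ} Y.~Billig and K.~Zhao, \emph{Weight modules over exp-polynomial Lie algebras}, J. Pure Appl. Algebra \textbf{191} (2004), 23--42.
\bibitem[FH]{FH} W.~Fulton and J.~Harris, \emph{Representation Theory. A First Course}, Springer, 1991.
\bibitem[GLZ]{GLZ} X.~Guo, R.~Lu and K.~Zhao, \emph{Classification of irreducible Harish-Chandra modules over generalized Virasoro algebras}, arXiv:math/0607614.
\bibitem[IM]{IM} K.~Iohara and O.~Mathieu, \emph{Classification of simple Lie algebras on a lattice}, Proc. London Math. Soc. \textbf{106} (2013), 508--564.
\bibitem[K]{K} V.~Kac, \emph{Vertex Algebras for Beginners}, 2nd ed., Amer. Math. Soc., 1998.
\bibitem[LX]{LX} R.~Lu and Y.~Xue, \emph{Classification of simple Harish-Chandra modules over the generalized Witt algebras}, arXiv:2308.02822.
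\bibitem[LZ]{LZ} R.~Lu and K.~Zhao, \emph{Classification of irreducible weight modules over higher rank Virasoro algebras}, Adv. Math. \textbf{206} (2006), 630--656.
\bibitem[M]{M} O.~Mathieu, \emph{Classification of Harish-Chandra modules over the Virasoro Lie algebra}, Invent. Math. \textbf{107} (1992), 225--234.
\bibitem[MZ1]{MZ1} V.~Mazorchuk and K.~Zhao, \emph{Classification of simple weight Virasoro modules with a finite-dimensional weight space}, J. Algebra \textbf{307} (2007), 209--214.
\bibitem[MZ2]{MZ2} V.~Mazorchuk and K.~Zhao, \emph{Supports of weight modules over Witt algebras}, arXiv:0906.0947.
\bibitem[S]{S} Y.~Su, \emph{Classification of Harish-Chandra modules over the higher rank Virasoro algebras}, Comm. Math. Phys. \textbf{240} (2003), 539--551.
\bibitem[SXX]{SXX} Y.~Su, C.~Xia and Y.~Xu, \emph{Quasifinite representations of a class of Block type Lie algebras $\mathcal B(q)$}, arXiv:1102.5187.
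\end{thebibliography}

\end{document}
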